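# Weak Nonleptonic Ω⁻ Decay Beyond the Leading Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the P-wave amplitudes for $\Omega^-\to\Lambda K^-$ and $\Omega^-\to\Xi\pi$ in heavy baryon chiral perturbation theory (HBChPT), one full order beyond the leading logarithms. The loop terms are given in closed form for arbitrary baryon and meson masses, with every Clebsch-Gordan coefficient. We also calculate $\Omega^-\to\Xi(1530)\pi$ to the same accuracy. The leading logarithms cancel in the ratio of this amplitude to that for $\Omega^-\to\Xi\pi$. A finite kaon loop lowers the ratio by more than half, in the direction that experiment requires.

## I. Introduction

The $\Omega^-$ lies below the $\Xi\bar K$ threshold, so it reaches the octet baryons only through a weak transition. Three modes make up nearly all of its width [1]:

$$
\begin{aligned}
{\cal B}(\Lambda K^-)&=(66.3\pm0.8\pm2.0)\%,\\
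{\cal B}(\Xi^0\pi^-)&=(25.03\pm0.44\pm0.53)\%,\\
{\cal B}(\Xi^-\pi^0)&=(8.43\pm0.52\pm0.28)\%.
\end{aligned}\tag{1.1}
$$

Jenkins gave the tree amplitudes [2]. Egolf, Melnikov and Springer [3] added the leading one-loop logarithms. Their global fit, made with the decuplet-octet splitting set to zero, has the central values

$$
|{\cal C}|=1.08,\quad D=0.58,\quad F=0.35,\quad {\cal H}=-1.90,\quad h_C=2.93,\quad h_D=-0.50,\quad h_F=0.91,\tag{1.2}
$$

with an error of 0.43 on $h_C$. They allowed 25% for the omitted terms, and did not list the coefficients of their roughly 500 intermediate states.

We know of no later chiral loop calculation of these amplitudes. Subsequent work has treated the tree-level $\Delta I=3/2$ amplitude [4], rescattering phases [5], resonance exchange [6] and phenomenological models [7]. Fuller loop calculations exist for the decays of octet hyperons [8].

There is also a conflict with experiment. The coupling $h_C$ that drives $\Omega^-\to\Xi\pi$ also drives $\Omega^-\to\Xi^{*0}\pi^-$, where $\Xi^*\equiv\Xi(1530)$. At leading order the second branching fraction is about $10^{-2}$ [9], while HyperCP finds that it is below $7.0\times10^{-5}$ [10]. Antipin, Tandean and Valencia showed that unknown tree-level couplings of the next order can ease the conflict [11]. Mommers and Leupold argue that chiral symmetry and the $\Delta I=1/2$ rule nevertheless fix the order of magnitude of the rate [9].

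How large are the terms that follow the logarithms, and do they preserve the relation between these two decays? We calculate them here. The octet amplitudes are given in Eqs. (3.3)–(3.7) and the decuplet amplitude in Eq. (4.4).

## II. The Heavy Baryon Chiral Lagrangian

We use the fields and conventions of Refs. [3,12]. The mesons enter through $\Sigma=\xi^2=\exp(2iM/f)$ with $f\simeq132$ MeV. The axial field is $A_\mu=\partial_\mu M/f+\cdots$, and the connection in the covariant derivative is $V_\mu=[M,\partial_\mu M]/2f^2+\cdots$. Besides the kinetic and mass terms, we need

$$
{\cal L}_{strong}=2D\,{\rm Tr}\bar BS^\mu\{A_\mu,B\}+2F\,{\rm Tr}\bar BS^\mu[A_\mu,B]+{\cal C}(\bar T^\mu A_\mu B+{\rm h.c.})+2{\cal H}\,\bar T^\mu S\!\cdot\!A\,T_\mu ,\tag{2.1}
$$

$$
{\cal L}_{weak}=h_D{\rm Tr}\bar B\{\xi^\dagger h\xi,B\}+h_F{\rm Tr}\bar B[\xi^\dagger h\xi,B]+h_C\bar T^\mu\xi^\dagger h\xi T_\mu+h_\pi\frac{f^2}{8}{\rm Tr}\,h\,\partial_\mu\Sigma\,\partial^\mu\Sigma^\dagger .\tag{2.2}
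$$

Here $h=e_{23}$, where $e_{ab}$ denotes a matrix unit. Values of $h_{C,D,F}$ are quoted in units of $G_Fm_\pi^2f_\pi$. We assume isospin symmetry and write $g=-{\cal H}/3$.

Meson masses, meson momenta and the decuplet-octet splitting $\Delta m$ count as order $p$. Splittings within a multiplet, such as $\delta=m_\Omega-m_{\Xi^*}$, count as order $p^2$. The P-wave amplitudes then begin at order $p^{-2}$, and their leading logarithms are of order $p^0$. We work through order $p$.

A meson with flavor matrix $\lambda$ couples to a baryon at rest through $X^i(\lambda)\partial_i\phi/f$. Emission of $\pi^-$, $K^-$, $\bar K^0$ and $\eta$ corresponds to $\lambda=e_{12}$, $e_{13}$, $e_{23}$ and ${\rm diag}(1,1,-2)/\sqrt6$. Equation (2.1) gives

$$
\begin{aligned}
8\to8:&\quad \sigma^i\,[(D+F)\lambda B+(D-F)B\lambda],\\
10\to10:&\quad \tfrac23J^i\,g\,Q(\lambda)T,\\
10\to8:&\quad Y^i\,{\cal C}\,U(\lambda)T,\qquad [U(\lambda)T]_{ce}=\epsilon_{ade}\lambda_{db}T_{abc}.
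\end{aligned}\tag{2.3}
$$

The generator $Q(\lambda)$ is the sum of $\lambda$ over the three indices of $T$. The transition spin matrices obey

$$
Y^iY^{j\dagger}=\delta^{ij}-\tfrac13\sigma^i\sigma^j,\qquad \sigma^iY^i=0,\qquad Y^iJ^j=\tfrac12\sigma^jY^i+i\epsilon^{ijk}Y^k .
$$

These identities fix all the spin sums. A self-energy with intermediate baryon $c$ carries a factor $z_c$ on a spin-3/2 line and $z'_c$ on a spin-1/2 line. A loop around the outgoing meson vertex $a\to b$, in a transition from spin 3/2 to spin 1/2, carries $s_{ba}Y^j$. The values are

$$
\begin{gathered}
z_8=1,\quad z_{10}=\tfrac53,\quad z'_8=3,\quad z'_{10}=2,\\
s_{8,8}=2,\quad s_{8,10}=\tfrac53,\quad s_{10,8}=\tfrac13,\quad s_{10,10}=-\tfrac{10}9 .
\end{gathered}\tag{2.4}
$$

For isospin we use two oscillators $a_q^\dagger$, $q=u,d$, and set $\tilde a_u=-a_d$, $\tilde a_d=a_u$. A multiplet of isospin $I$ consists of the states with $2I$ quanta. We fix phases by taking $\Xi^0=e_{32}$, $\Sigma^+=e_{12}$, the proton $=e_{13}$, $\Lambda={\rm diag}(1,1,-2)/\sqrt6$, and positive decuplet components.

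Each flavor vertex is then a reduced coupling $G^\phi_{ba}=G^\phi_{ab}$ times a standard operator:

- For $\lambda=e_{q3}$ the operator is $a_q^\dagger$ if the isospin rises and $\tilde a_q$ if it falls.
- For a pion it is $\hat\lambda=\lambda_{qr}a_q^\dagger a_r$, or $\check\lambda=-\lambda_{qr}\tilde a_qa_r/\sqrt2$ in $\Sigma^{(*)}\to\Lambda$.
- For the $\eta$ it is the identity.

Evaluating Eq. (2.3) gives

$$
\begin{aligned}
&G^\pi_{\Xi\Xi}=F-D, && G^\pi_{\Xi\Xi^*}=\tfrac{{\cal C}}{\sqrt3}, && G^\pi_{\Xi^*\Xi^*}=g, && G^\pi_{\Lambda\Sigma}=-\tfrac{2D}{\sqrt6},\\
&G^\pi_{\Sigma\Sigma}=F, && G^\pi_{\Sigma\Sigma^*}=\tfrac{{\cal C}}{\sqrt{12}}, && G^\pi_{\Sigma^*\Sigma^*}=g, && G^\pi_{\Lambda\Sigma^*}=\tfrac{{\cal C}}{\sqrt2},\\
&G^\eta_{\Xi\Xi}=-\tfrac{D+3F}{\sqrt6}, && G^\eta_{\Xi\Xi^*}=\tfrac{{\cal C}}{\sqrt2}, && G^\eta_{\Xi^*\Xi^*}=-\tfrac{3g}{\sqrt6}, && G^\eta_{\Lambda\Lambda}=-\tfrac{2D}{\sqrt6},\\
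&G^\eta_{\Omega\Omega}=-\sqrt6\,g, && G^K_{\Xi\Omega}={\cal C}, && G^K_{\Xi^*\Omega}=\sqrt3\,g, && G^K_{\Sigma\Xi}=\tfrac{D+F}{\sqrt2},\\
&G^K_{\Sigma\Xi^*}=\tfrac{{\cal C}}{\sqrt6}, && G^K_{\Sigma^*\Xi}=-\tfrac{{\cal C}}{\sqrt6}, && G^K_{\Sigma^*\Xi^*}=\sqrt2\,g, && G^K_{\Lambda\Xi}=\tfrac{3F-D}{\sqrt6},\\
&G^K_{\Lambda\Xi^*}=-\tfrac{{\cal C}}{\sqrt2}, && G^K_{N\Lambda}=-\tfrac{D+3F}{\sqrt6}, && G^K_{N\Sigma}=\tfrac{D-F}{\sqrt2}, && G^K_{N\Sigma^*}=\tfrac{{\cal C}}{\sqrt6}.
\end{aligned}\tag{2.5}
$$

The meson-free part $W$ of the weak Hamiltonian is a spin scalar with the flavor structure of $\bar K^0$ emission. Its reduced couplings are

$$
w_{ba}=G^K_{ba}\Big|_{(D,F,{\cal C},g)\to(-h_D,\,-h_F,\,0,\,h_C/3)} .\tag{2.6}
$$

In particular, $w_{\Xi^*\Omega}=h_C/\sqrt3$ and $w_{\Lambda\Xi}=(h_D-3h_F)/\sqrt6$.

## III. P-Wave Amplitudes and Topologies

The P-wave matrix element for a meson of momentum $k$ is ${\cal A}\,\bar u_Bk_\mu u_\Omega^\mu$, and the width is

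$$
\Gamma=\frac{|\vec k|^3(E_B+m_B)}{12\pi m_\Omega}|{\cal A}|^2 .\tag{3.1}
$$

With ${\cal A}_3$ denoting the $\Delta I=3/2$ part,

$$
{\cal A}(\Lambda K^-)={\cal A}_K,\qquad {\cal A}(\Xi^0\pi^-)={\cal A}_\pi+{\cal A}_3,\qquad {\cal A}(\Xi^-\pi^0)=\tfrac1{\sqrt2}{\cal A}_\pi-\sqrt2{\cal A}_3 .\tag{3.2}
$$

Our result for the $\Delta I=1/2$ amplitudes is

$$
\begin{aligned}
f{\cal A}_\pi&=\frac{\hat G^\pi_{\Xi\Xi^*}\hat w_{\Xi^*\Omega}}{\delta}+\frac{{\cal C}h_\pi m_\pi^2}{2(m_K^2-m_\pi^2)}+c_\pi+R_\pi+O(p^2),\\
f{\cal A}_K&=-\frac{\hat G^K_{\Lambda\Xi^*}\hat w_{\Xi^*\Omega}}{\delta}-\frac{\hat w_{\Lambda\Xi}\hat G^K_{\Xi\Omega}}{m_\Xi-m_\Lambda}+c_K+R_K+O(p^2).
\end{aligned}\tag{3.3}
$$

A hat marks the exact on-shell value of a coupling, and the denominators contain pole masses. Without the hats, the baryon pole terms are the tree amplitudes of Ref. [2]. The constants $c_\pi$ and $c_K$ are local terms, independent of the quark masses.

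The loop remainders $R_\pi$ and $R_K$ are sums over the eight channels $n=(c,\phi)$ of Table I. With $\omega=(\vec l^{\,2}+m_\phi^2)^{1/2}$, define

$$
d_{ab}=\omega+m_a-m_b-i0,\qquad \langle\,\cdots\rangle=\frac1{3f^2}\int\frac{d^3l}{(2\pi)^3}\frac{\vec l^{\,2}}{2\omega}\,(\cdots).\tag{3.4}
$$

Then

$$
R_\pi=-\sum_n i_nz_c\Big\langle\frac{T^\Xi_nP_n}{d_{c\Omega}}\Big\rangle-\sum_{a,c=\Xi,\Xi^*}\ \sum_{b=\Lambda,\Sigma,\Sigma^*}s_{ca}\Big\langle\frac{G^K_{\Xi b}w_{bc}G^\pi_{ca}G^K_{a\Omega}}{d_{b\Xi}\,d_{c\Xi}\,d_{a\Omega}}\Big\rangle_{\phi=K},\tag{3.5}
$$

$$
R_K=\sum_n i_n\Big\langle z_c\frac{T^\Lambda_nP_n}{d_{c\Omega}}-z'_c\frac{T'_nP'_n}{d_{c\Lambda}}\Big\rangle .\tag{3.6}
$$

The factors are tree amplitudes, each a direct term minus a crossed term:

$$
\begin{aligned}
P_n&=\frac{G^\phi_{c\Xi^*}w_{\Xi^*\Omega}}{d_{c\Xi^*}}-\sum_ar^\Omega\,\frac{w_{ca}G^\phi_{a\Omega}}{d_{a\Omega}},&
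T^B_n&=\frac{G^M_{B\Xi^*}G^\phi_{c\Xi^*}}{d_{c\Xi^*}}-\sum_br^B\,\frac{s_{bc}}{z_c}\frac{G^\phi_{Bb}G^M_{bc}}{d_{bB}},\\
P'_n&=\frac{w_{\Lambda\Xi}G^\phi_{c\Xi}}{d_{c\Xi}}-\sum_br^\Lambda\,\frac{G^\phi_{\Lambda b}w_{bc}}{d_{b\Lambda}},&
T'_n&=\frac{G^\phi_{c\Xi}G^K_{\Xi\Omega}}{d_{c\Xi}}-\sum_ar^\Omega\,\frac{s_{ca}}{z'_c}\frac{G^K_{ca}G^\phi_{a\Omega}}{d_{a\Omega}}.
\end{aligned}\tag{3.7}
$$

The outgoing meson is $M=\pi$ for $B=\Xi$ and $M=K$ for $B=\Lambda$. We mark the crossed sums, taken without their minus sign, by a superscript $\times$.

**Table I.** Isospin weights and recoupling factors. Each entry in the last three columns lists the baryons summed over in Eq. (3.7) and their factor.

| $n=(c,\phi)$ | $i_n$ | $a:\ r^\Omega$ | $b:\ r^\Xi$ | $b:\ r^\Lambda$ |
|---|---|---|---|---|
| $\Xi\pi,\ \Xi^*\pi$ | $3/2$ | none | $\Xi,\Xi^*:\ -1/3$ | $\Sigma,\Sigma^*:\ \sqrt2$ |
| $\Xi\eta,\ \Xi^*\eta$ | $1$ | $\Omega:\ 1$ | $\Xi,\Xi^*:\ 1$ | $\Lambda:\ 1$ |
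| $\Lambda\bar K$ | $1$ | $\Xi,\Xi^*:\ -1$ | $\Sigma,\Sigma^*:\ \sqrt2$ | $N:\ 1$ |
| $\Sigma\bar K,\ \Sigma^*\bar K$ | $3$ | $\Xi,\Xi^*:\ 1$ | $\Sigma,\Sigma^*:\ 4/3$; $\Lambda:\ \sqrt2/3$ | $N:\ 1$ |
| $\Omega K$ | $1$ | none | none | $\Xi,\Xi^*:\ -1$ |

Every integral reduces to the standard function

$$
{\cal J}(x)=\Big\langle\frac1{\omega+x}\Big\rangle=\frac1{24\pi^2f^2}\Big[x\big(x^2-\tfrac32m_\phi^2\big)\ln\frac{m_\phi^2}{\mu^2}+2(m_\phi^2-x^2)^{3/2}\arccos\frac x{m_\phi}\Big],\tag{3.8}
$$

continued with $x\to x-i0$, through

$$
\Big\langle\frac1{(\omega+x)(\omega+y)(\omega+z)}\Big\rangle=\frac{{\cal J}(x)}{(y-x)(z-x)}+\text{cyclic}.\tag{3.9}
$$

Limits are understood when arguments coincide. A change of $\mu$ or of subtraction scheme adds a multiple of $x+y+z$ to Eq. (3.9), which $c_\pi$ and $c_K$ absorb at this order. The baryon masses need not be expanded, so every threshold can be kept at its physical position.

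To derive these expressions, let the weak vertex absorb an arbitrary energy while the external particles stay on shell. The amplitude becomes a function of the meson energy $E$, and the physical point is $E=m_\Omega-m_B$.

The only denominators of order $p^2$ belong to a single baryon outside any loop. They produce the poles of Eq. (3.3), whose residues are products of on-shell couplings. The pole terms have the same form with relativistic spinors, so they include recoil.

Once the poles are removed, ordinary power counting applies. Tree graphs give the kaon pole and a polynomial of orders $p^0$ and $p$. The polynomial is a constant at the physical point, because $E=\Delta m+O(p^2)$. One-loop graphs with leading vertices are of order $p$. Two-loop graphs, and loops containing a subleading vertex such as $h_\pi$, leave a remainder of order $p^2$ or smaller.

Next we select the one-loop graphs. Static propagators do not depend on three-momentum, so a graph can depend on $\vec k$ only if the outgoing meson leaves from an axial vertex. Without this dependence it cannot turn spin 3/2 into spin 1/2. A loop with just one end on an axial vertex is odd in $\vec l$ and vanishes. Tadpoles and external-leg factors affect only the residues. We are left with a meson line joining two axial vertices. These graphs are linear in $\vec k$ and generate no D wave.

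Suppose that the weak vertex comes before the emission, and put $x=m_B+E$. Rotational invariance requires a single baryon between the two vertices to be the $\Xi^*$. The loop may lie between the vertices, enclose either one, or enclose both. In each case the two-particle state between the vertices is one of the channels $n$. Every denominator inside the loop brings a minus sign, and the four graphs add to

$$
-i_nz_c\Big\langle\frac1{\omega+m_c-x}\Big(\frac{G^M_{B\Xi^*}G^\phi_{c\Xi^*}}{x-m_{\Xi^*}}-T_n^{B\times}\Big)\Big(\frac{G^\phi_{c\Xi^*}w_{\Xi^*\Omega}}{x-m_{\Xi^*}}-P_n^\times\Big)\Big\rangle .\tag{3.10}
$$

This is the form of the Chew-Low equation [13], with one factor a weak amplitude.

The weights $i_n$ are the self-energy sums on a doublet. They are $\sum_\alpha\hat\lambda^\alpha\hat\lambda^\alpha=\frac32$ over an orthonormal pion basis, $\sum_qa_qa_q^\dagger=3$, and $\sum_q\tilde a_q^\dagger\tilde a_q=\sum_qa_q^\dagger a_q=1$. The $\eta$ sums are trivial. The other products $i_nr$ in Table I follow from

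$$
\begin{gathered}
\sum_qa_qa_d^\dagger a_q^\dagger|0\rangle=3|d\rangle,\qquad \sum_q\tilde a_q^\dagger\tilde a_da_q^\dagger|0\rangle=-|d\rangle,\\
\sum_\alpha\hat\lambda^\alpha\hat\lambda\hat\lambda^\alpha=-\tfrac12\hat\lambda,\qquad \sum_qa_q\hat\lambda a_q^\dagger=4\hat\lambda,\qquad \sum_q\tilde a_q^\dagger\check\lambda a_q^\dagger=\sqrt2\,\hat\lambda,\\
\sum_\alpha\check\lambda^\alpha a_q^\dagger\hat\lambda^\alpha=\tfrac3{\sqrt2}\tilde a_q,\qquad \sum_ra_ra_q^\dagger\tilde a_r=\tilde a_q,\qquad \sum_ra_r\tilde a_qa_r^\dagger=3\tilde a_q,\qquad \sum_r\tilde a_ra_q^\dagger a_r=-\tilde a_q .
\end{gathered}\tag{3.11}
$$

The three lines give $r^\Omega$, $r^\Xi$ and $r^\Lambda$, and the last two lines act on a doublet. Each channel contains only one $I=1/2$ multiplet. The graph enclosing both vertices therefore has the factor $i_nr^\Omega r^B$, as Eq. (3.10) requires.

For $j=1,2$, partial fractions give

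$$
\frac1{(x-m_{\Xi^*})^j(\omega+m_c-x)}=\frac1{d_{c\Xi^*}^{\,j}(\omega+m_c-x)}+\text{poles at }x=m_{\Xi^*}.\tag{3.12}
$$

The poles renormalize the mass and the residue. The rest, taken at $x=m_\Omega$, is the first sum in Eq. (3.5). For $\Lambda K^-$ it is multiplied by $\langle0|\tilde a_ua_d^\dagger|0\rangle=-1$ and gives the first term of Eq. (3.6).

When the emission comes first, we repeat these steps with $m_\Omega-E$ in place of $x$. For $\Lambda K^-$ the intermediate system has the quantum numbers of the $\Xi$, and the overall factor is $\langle0|\tilde a_da_u^\dagger|0\rangle=1$. This gives the second term of Eq. (3.6).

For $\Xi\pi$ the intermediate system has strangeness $-3$ and isospin 1, so only the graph enclosing both vertices exists. With $\lambda=e_{12}$, its isospin factors $\sum_qa_qa_d^\dagger\hat\lambda a_q^\dagger|0\rangle$ and $\sum_q\tilde a_q^\dagger\tilde a_d\hat\lambda a_q^\dagger|0\rangle$ both equal $|u\rangle$. This gives the second sum in Eq. (3.5) and completes the derivation.

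The $\Delta I=3/2$ amplitude has no baryon pole, and its tree-level value of order $p^0$ is given in Ref. [4]. We write the $\Delta I=3/2$ part of $W$ as $w^{(3)}_{ba}(2a_u^\dagger a_d^\dagger a_u-a_d^\dagger a_d^\dagger a_d)$, with $ba=\Sigma\Xi$ or $\Sigma^*\Xi^*$. Only kaon loops enclosing both vertices contribute. Inserting this operator in the isospin sums gives the order-$p$ loop correction to $f{\cal A}_3$:

$$
R_3=-\sum_{abc}r_b\,s_{bc}\Big\langle\frac{G^K_{\Xi b}G^\pi_{bc}w^{(3)}_{ca}G^K_{a\Omega}}{d_{b\Xi}d_{c\Omega}d_{a\Omega}}\Big\rangle-2\sum_{abc}s_{ca}\Big\langle\frac{G^K_{\Xi b}w^{(3)}_{bc}G^\pi_{ca}G^K_{a\Omega}}{d_{b\Xi}d_{c\Xi}d_{a\Omega}}\Big\rangle .\tag{3.13}
$$

Here $r_\Sigma=r_{\Sigma^*}=2$ and $r_\Lambda=-\sqrt2$, and the sums run over all allowed baryons.

The poles of Eq. (3.10) and of its crossed partner also give the one-loop residues:

$$
\begin{aligned}
\hat w_{\Xi^*\Omega}&=w_{\Xi^*\Omega}\big(\sqrt{Z_\Omega Z_{\Xi^*}}-\ell\big)+\sum_ni_nz_c\langle G^\phi_{c\Xi^*}P^\times_n/d_{c\Xi^*}\rangle,\\
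\hat w_{\Lambda\Xi}&=w_{\Lambda\Xi}\big(\sqrt{Z_\Lambda Z_\Xi}-\ell\big)+\sum_ni_nz'_c\langle G^\phi_{c\Xi}P'^\times_n/d_{c\Xi}\rangle,\\
\hat G^M_{B\Xi^*}&=G^M_{B\Xi^*}\sqrt{Z_BZ_{\Xi^*}}+\sum_ni_nz_c\langle G^\phi_{c\Xi^*}T^{B\times}_n/d_{c\Xi^*}\rangle,\\
\hat G^K_{\Xi\Omega}&=G^K_{\Xi\Omega}\sqrt{Z_\Xi Z_\Omega}+\sum_ni_nz'_c\langle G^\phi_{c\Xi}T'^\times_n/d_{c\Xi}\rangle .
\end{aligned}\tag{3.14}
$$

The weak tadpole is $\ell=\frac34(L_\pi+2L_K+L_\eta)$, where $L_\phi=m_\phi^2\ln(m_\phi^2/\mu^2)/16\pi^2f^2$. The axial tadpole cancels against the meson wavefunction factor.

The baryon factors are $Z_a=1-\sum i\,z\,\langle(G^\phi_{ca}/d_{ca})^2\rangle$, with $z'$ replacing $z$ for an octet baryon $a$. For $\Xi$ and $\Xi^*$ the weights $i$ are those of Table I. For the $\Omega$ they are 2 for $\Xi^{(*)}\bar K$ and 1 for $\Omega\eta$. For the $\Lambda$ they are 3 for $\Sigma^{(*)}\pi$, 1 for $\Lambda\eta$, and 2 for each of $N\bar K$ and $\Xi^{(*)}K$.

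Up to local terms, Eq. (3.14) is complete at relative order $p^2$, and it contains all the leading logarithms. At $\Delta m=0$, for example,

$$
\sqrt3\,\hat w_{\Xi^*\Omega}=h_C\Big[1-\tfrac14(3+{\cal C}^2+5g^2)(L_\pi+2L_K+L_\eta)\Big]-{\cal C}^2(h_C+h_D+3h_F)L_K .\tag{3.15}
$$

At relative order $p^3$ the residues involve subleading couplings. Keeping them as on-shell quantities in Eq. (3.3) includes those effects.

We have made two analytic checks. First, the $\Xi\pi$ cut of Eq. (3.5) gives the amplitude the phase

$$
-\frac{|\vec k|^3}{12\pi f^2}\Big[\frac{(D-F)^2}{m_\Omega-m_\Xi}+\frac{{\cal C}^2/2}{m_\Omega-m_{\Xi^*}}+\frac{{\cal C}^2/18}{m_\Omega-2m_\Xi+m_{\Xi^*}}\Big].\tag{3.16}
$$

This is the static limit of the $I=1/2$ scattering phase found by Tandean and Valencia [5].

Second, for degenerate baryons every integral equals $\langle\omega^{-3}\rangle=-m_\phi/16\pi f^2$. With the quark-model ratios $F=2D/3$, ${\cal C}=2D$, $g=D$, Eqs. (3.5) and (3.6) become

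$$
\begin{aligned}
R_\pi&=\frac{D^3}{16\pi f^2}\Big[\tfrac83h_Cm_\pi+\tfrac29(7h_C-12h_D-42h_F)m_K+\tfrac43h_Cm_\eta\Big],\\
\sqrt6R_K&=\frac{D^3}{16\pi f^2}\Big[(15h_D-21h_F-25h_C)m_\pi+8(3h_D-6h_F-2h_C)m_K+(h_C+h_D-3h_F)m_\eta\Big].
\end{aligned}\tag{3.17}
$$

In this limit the graphs can also be written as nested commutators, as in the large-$N_c$ treatment of chiral loops [14]:

$$
R\,Y^j=\sum_\alpha\frac{m_\alpha}{16\pi f^2}\langle B|\big\{[X^j(\lambda),X^i(\lambda^\alpha)],[X^i(\lambda^\alpha),W]\big\}|\Omega\rangle .\tag{3.18}
$$

For $W=Q(h)$ all the operators are one-quark operators, and Eq. (3.18) can be evaluated without Table I. The coefficients of $(m_\pi,m_K,m_\eta)$ are $(8,14,4)$ for $R_\pi$ and $(-54,0,6)$ for $\sqrt6R_K$. They agree with Eq. (3.17) at $(h_C,h_D,h_F)=(3,0,-1)$.

## IV. Decay to the Decuplet

The pion in $\Omega^-\to\Xi^{*0}\pi^-$ is produced almost at rest, so from here on we count $m_\pi\simeq\delta$ as order $p^2$. We write the S-wave matrix element of the weak Hamiltonian as $-i{\cal S}$ times the unit spin matrix, and again let the pion energy $E$ vary.

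For massless $u$ and $d$ quarks, the soft-pion theorem [15] states that

$$
f_\pi{\cal S}(E=0)=\hat w_{\Xi^*\Omega}\tag{4.1}
$$

to all orders in $m_s$. Light-quark masses correct this at order $p^4$. We therefore need only the dependence on $E$.

Tree graphs add a local term $c_SE$ [11]. At one loop, $E$ enters only when the pion leaves from a two-meson strong vertex whose other meson ends on the weak vertex. If that meson ended on an axial vertex, the integrand would be odd in $\vec l$. Pion loops are of order $p^4$, and the $\eta$ has no such vertex at this order. Among the kaons, only the neutral pair has both $[e_{12},e_{ab}]\neq0$ and $[h,e_{ba}]\neq0$.

The strong vertex comes from $V_\mu$ and from the decuplet mass term $\frac{\delta}{2}\,Q(\xi e_{33}\xi+\xi^\dagger e_{33}\xi^\dagger)$ in the Hamiltonian. It equals

$$
-\frac{\pm\omega+E+\delta}{2f^2}\,Q(e_{13}),\tag{4.2}
$$

with the upper sign when the kaon is absorbed. Between $\Omega^-$ and $\Xi^{*0}$ we have $Q(e_{13})=\sqrt3$. The weak vertex is $(ih_C/3f)\,Q(e_{22}-e_{33})$, where $Q(e_{22}-e_{33})$ is $-3$ on the $\Omega^-$ and $-2$ on the $\Xi^{*0}$. The two time orderings give

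$$
{\cal S}_{loop}(E)=\frac{w_{\Xi^*\Omega}}{2f^3}\int\frac{d^3l}{(2\pi)^32\omega}\Big[3\,\frac{\omega+\delta+E}{\omega+\delta-E}-2\,\frac{\omega-\delta-E}{\omega-\delta+E}\Big].\tag{4.3}
$$

The soft-pion theorem checks the sign and normalization. At $E=0$, Eq. (4.3) is $+\frac12L_K$ times the tree amplitude. The three-meson weak vertex adds $-\frac43L_K$ and the pion wavefunction factor adds $+\frac13L_K$. The total, $-\frac12L_K$, equals the $-\frac32L_K$ from $\hat w$ plus the $+L_K$ from $1/f_\pi$.

At the physical point $E=\delta$, both denominators reduce to $\omega$. The bracket then exceeds its value at $E=0$ by exactly $10\delta/\omega$. In dimensional regularization $\int d^3l/[(2\pi)^32\omega^2]=-m_K/8\pi$, and so

$$
f_\pi{\cal S}=\hat w_{\Xi^*\Omega}\,(1-\kappa)+c_S\delta+O(p^4),\qquad \kappa=\frac{5\,(m_\Omega-m_{\Xi^*})\,m_K}{8\pi f^2}.\tag{4.4}
$$

The correction $\kappa$ is finite and contains no free coupling. It scales as $m_s^{3/2}$, so no counterterm has the same dependence on the quark masses.

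## V. Results and Conclusions

We take $(m_\pi,m_K,m_\eta)=(138,495,548)$ MeV and $\delta=139$ MeV, and quote amplitudes in units of $G_Fm_\pi^2/{\rm GeV}$. With a lifetime of 82.1 ps [16] and phases neglected, Eq. (1.1) gives $|{\cal A}_K|=17.5$ and $|{\cal A}_\pi|=5.7$.

To see the size of the new P-wave terms we use degenerate baryons, for which they do not depend on $\mu$. The constants of Eq. (1.2), with ${\cal C}>0$, give

$$
R_\pi/f=0.6,\qquad R_K/f=-4.3 .\tag{5.1}
$$

The second term alone uses up the 25% allowance of Ref. [3]. The tree-level couplings of Ref. [11] are $(h_C,h_D,h_F)=(1.14,-0.48,1.17)$ in our units. With $D=0.8$ in Eq. (3.17), they give $R_\pi/f=-1.5$ and $R_K/f=-12.5$.

Eliminating $\hat w_{\Xi^*\Omega}$ between Eqs. (3.3) and (4.4) leaves a ratio of measurable quantities,

$$
\rho\equiv\frac{\hat G^\pi_{\Xi\Xi^*}\,f_\pi{\cal S}}{\delta\,f{\cal A}_\pi}=1-\kappa-\frac{R_\pi+c_\pi-{\cal C}c_S/\sqrt3}{f{\cal A}_\pi}+O(p^4).\tag{5.2}
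$$

The $\Xi^*$ width fixes $\hat G^\pi_{\Xi\Xi^*}/f$, and the kaon pole is of order $p^4$ in this counting. All logarithms of relative order $m_s\ln m_s$ have cancelled. At leading logarithmic order, therefore, $\rho=1$ for any values of the constants in Eq. (1.2).

For $\rho=1$ the resonant term gives ${\cal B}(\Xi^-\pi^+\pi^-)/{\cal B}(\Xi^0\pi^-)=3.1\times10^{-2}$ [9]. The HyperCP limit [10], which neglects interference with the nonresonant amplitude, then requires $|\rho|\lesssim0.08$. Refitting the leading logarithms cannot achieve this.

The next order changes the picture. We find $\kappa=0.79$ for $f=f_\pi$, and $\kappa=0.56$ for $f=f_K=156$ MeV. If the local terms are dropped and $f=f_\pi$, Eq. (5.2) gives $\rho\simeq0.1$ and $\rho\simeq0.5$ for the two sets of constants above. A calculable kaon loop thus cancels most of the leading amplitude for $\Omega^-\to\Xi^*\pi$. Chiral symmetry and the $\Delta I=1/2$ rule do not by themselves protect even the order of magnitude of the leading-order rate.

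These values of $\rho$ are not precision predictions. Corrections this large mean that the next order may also matter. That order includes the $h_\pi$ loops in the remainders, some of which were kept in Ref. [3], and $h_\pi$ is larger than dimensional analysis suggests [11].

The local terms are also unknown, and $c_\pi$ and $c_K$ are independent. The operator ${\rm Tr}\,\bar B\,U(A_\mu\xi^\dagger h\xi)T^\mu$ contributes only to $\Xi\pi$, while ${\rm Tr}\,\bar B[\xi^\dagger h\xi,U(A_\mu)T^\mu]$ contributes only to $\Lambda K$. The two widths can therefore be reproduced for any $h_C$, and we have not attempted a new global fit.

Equations (3.3) and (4.4) fix the dependence on masses and couplings that such a fit would need. A lattice value of $\hat w_{\Xi^*\Omega}$, combined with a measurement of the $\Xi^*$ component of $\Omega^-\to\Xi\pi\pi$, would then allow $c_\pi$ and $c_S$ to be extracted separately, up to sign ambiguities.
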